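\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\zz}{^{\top}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Phaseless recovery from deterministic frames:\\ the spectral gap and the Gauss-Newton method}
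\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known convergence theorems for the Gauss-Newton method in phaseless recovery assume random measurements. We fix the measurements instead, and study all signals outside a set of small measure. Two computable numbers attached to a unit-norm tight frame govern the problem: the spectral gap $\gamma$ of the Markov matrix of squared inner products, and the normalized norm $\sigma$ of the entrywise square of the Gram matrix. When $\sigma$ is small, the extreme eigenvalues of the Gauss-Newton matrix at a typical signal, apart from the trivial zero, are close to $\gamma$ and $4$. For frames with a transitive or irreducible symmetry group, we prove that $\sigma\le(\gamma/\log 10m)^{C}$ suffices for the spectrally initialized method to reach relative error $2^{-2^k}$ after $k$ steps. The gap may be arbitrarily small, the signal is complex, and there is no re-sampling. Frames without symmetry are covered under a stronger condition. In particular, any polylogarithmically large set of distinct defocus masks recovers most signals of prime length.
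\end{abstract}
\begin{IEEEkeywords}
phaseless recovery, deterministic frames, Gauss-Newton method, spectral gap, hypercontractivity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Phaseless Recovery Problem}
\IEEEPARstart{I}{n} phaseless recovery one seeks $z\in\C^n$, up to a global phase, from
\begin{equation}\label{eq:data}
y_j=|a_j^*z|^2,\qquad j=1,\ldots,m.
\end{equation}
In an experiment the vectors $a_j$ are dictated by the instrument. One would like to decide, by inspecting them, whether a standard algorithm will succeed.

Most of the theory concerns random $a_j$. This includes PhaseLift \cite{CSV,DH}, for which $O(\log n)$ random masks are now known to suffice \cite{HL}, and the methods that refine a spectral initial guess \cite{NJS,WF}. Gao and Xu \cite{GX} refined the guess by Gauss-Newton steps. They proved quadratic convergence for real signals and Gaussian vectors that are drawn afresh at each step, and left the complex case open. Huang \cite{Hu} obtained asymptotically quadratic convergence for complex signals from $O(n\log^3m)$ Gaussian vectors without re-sampling, by a leave-one-out argument (see also \cite{MWCC}). Huang and Wang \cite{HW} treated $O(\log^6n)$ random masks. Their fixed-data guarantee is linear for $O(\log n)$ steps and quadratic afterwards.

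There are two kinds of deterministic results. Some frames are designed for a particular proof, such as the $5n-6$ vectors of Kech \cite{Ke} for PhaseLift. General sufficient conditions, such as that of Yonel and Yazici \cite{YY}, ask for an inequality at every signal, and it is not known how to verify them efficiently. Separately, the stability of the problem has been related to the connectivity of signal-dependent graphs and weights \cite{GR,CDDL,FG}.

In sparse recovery, Tropp \cite{Tr} and Cand\`es and Plan \cite{CP} obtained checkable guarantees by fixing the matrix and randomizing the signal. In phaseless recovery, random signals have been used to compute the error of linear spectral estimators \cite{GLGS}, and to analyze linearized message passing for subsampled Hadamard matrices \cite{DB}. We adopt this model and prove exact recovery.

\subsection{Our contribution}
Let $A\in\C^{m\times n}$, $n\ge2$, have rows $a_j^*$. We always assume that the frame is unit-norm and tight:
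\[
\|a_j\|=1,\qquad A^*A=\alpha I,\qquad \alpha=m/n .
\]
Let $G=AA^*$, write $\circ$ for the entrywise product, and put
\[
M=\alpha^{-1}\,G\circ\overline G,\qquad \sigma=\alpha^{-1}\|G\circ G\| .
\]
Then $1/\alpha\le\sigma\le1$. The matrix $M$ is positive semidefinite and doubly stochastic. Let $1=\mu_1\ge\mu_2\ge\cdots\ge\mu_m\ge0$ be its eigenvalues, and put
\[
\gamma=1-\mu_2,\qquad \ell=\log(10m).
\]
The two numbers detect two familiar failures. If $\gamma=0$, the frame splits into two orthogonal parts whose relative phase is lost. If the frame is real, then $z$ and $\bar z$ give the same data, and $\sigma=1$.

Let $\Gamma$ be the group of unitary matrices $U$ with $Ua_j=\omega_ja_{\pi(j)}$ for some permutation $\pi$ and unimodular numbers $\omega_j$. Call the frame \emph{homogeneous} if $a_j^*Xa_j$ does not depend on $j$ whenever $X$ commutes with $\Gamma$. The common value is then $\tr X/n$. This holds if $\Gamma$ permutes the indices transitively. By Schur's lemma it also holds if $\Gamma$ acts irreducibly.

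\begin{definition}\label{def:adm}
Let $C_0$ be a sufficiently large absolute constant. The frame is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(H)] it is homogeneous and $\sigma\le(\gamma/\ell)^{C_0}$;
\item[(E)] $\max\{\sigma,\mu_2\}\le\exp(-C_0\sqrt{\ell\log\ell}\,)$.
\end{itemize}
\end{definition}

Our main result is that for an admissible frame, and for all signal directions outside a set of measure $m^{-10}$, the spectrally initialized Gauss-Newton iterates obey
\[
\dist(x_k,z)\le 2^{-2^k}\|z\|\qquad\text{for every }k\ge0 .
\]
Condition (H) does not ask $M$ to be an expander. The gap is also the right measure of difficulty: for every frame with small $\sigma$, we show that the smallest nontrivial eigenvalue of the Gauss-Newton matrix is approximately $\gamma$. As a by-product we obtain global uniqueness and the exactness of PhaseLift.

The main difficulty is to keep $A(x_k-z)$ small in every entry. Re-sampling and leave-one-out arguments do this with independent rows, which we do not have. We expand the iterates in polynomials of the signal, and show that a weighted norm of such expansions is submultiplicative and dominates every entry. The usual argument for Newton's method then runs in this norm.

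\subsection{Notations}
The letter $C$ denotes absolute constants that do not depend on $C_0$. We write $a\lesssim b$ for $a\le\ell^Cb$. The norm $\|\cdot\|$ is Euclidean on vectors and is the operator norm on linear maps, and $\|X\|_{L^r}=(\E\|X\|^r)^{1/r}$. We write $D_w=\diag(w)$ and $\one=(1,\ldots,1)\zz$, and we put $\dist(x,z)=\min_\phi\|e^{i\phi}x-z\|$. For real-linear maps, $\C^n$ carries the inner product $\langle u,v\rangle=\re u^*v$.

The signal is $z\sim\mathcal N(0,I/2)+i\mathcal N(0,I/2)$, and it is the only source of randomness. We put $g=Az$ and $s=\|z\|^2/n$. The recovery statements are invariant under scaling, so they also hold for $z$ uniform on a sphere.

\subsection{Organization}
Section \ref{sec:init} treats the initial guess and Section \ref{sec:gn} the iteration. Section \ref{sec:ex} gives explicit admissible frames. The proofs are in the Appendix.

\section{Initialization}\label{sec:init}

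\subsection{Initialization method}
We use the spectral method of \cite{NJS,WF}. By tightness, $\alpha^{-1}\sum_jy_j=\|z\|^2$.

\begin{algorithm}[H]
\caption{Initialization}\label{alg:init}
\begin{algorithmic}
\Require The frame $A$ and the data $y$.
\State Form $Y=\alpha^{-1}\sum_jy_ja_ja_j^*$.
\State Take a leading eigenvector $x_0$ of $Y$ with $\|x_0\|^2=\alpha^{-1}\sum_jy_j$.
\Ensure $x_0$.
\end{algorithmic}
\end{algorithm}

\subsection{The performance of Algorithm \ref{alg:init}}
The first theorem needs neither symmetry nor a gap. It shows that the spectrum of $Y$ reproduces that of $M$.

\begin{theorem}\label{th:Y}
Let $\varepsilon=C\ell^2\sigma^{1/4}$ with $C$ large, and suppose $\varepsilon\le1$. With probability at least $1-m^{-10}$, the eigenvalues of $Y$ in decreasing order satisfy
\[
|\lambda_k(Y)-1-\mu_k|\le\varepsilon,\qquad k=1,\ldots,n .
\]
\end{theorem}

For admissible frames the initial guess is accurate in each measurement separately.

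\begin{theorem}\label{th:init}
Suppose the frame is admissible. With probability at least $1-m^{-10}$, the leading eigenvalue of $Y$ is simple and
\[
\min_\phi\|A(e^{i\phi}x_0-z)\|_\infty\le\frac{\|z\|}{2\sqrt n}.
\]
\end{theorem}

\section{Gauss-Newton Method}\label{sec:gn}

\subsection{Gauss-Newton iteration}
The linearization of \eqref{eq:data} at $x$ does not see the direction $ix$. Following \cite{GX}, we take the shortest least squares step.

\begin{algorithm}[H]
\caption{Gauss-Newton Method}\label{alg:gn}
\begin{algorithmic}
\Require $A$, $y$, and $x_0$ from Algorithm \ref{alg:init}.
\For{$k=0,1,\ldots$}
\State Let $d_k$ be the shortest minimizer of $d\mapsto\big\|\,2\re(\overline{Ax_k}\circ Ad)+|Ax_k|^2-y\,\big\|$.
\State $x_{k+1}=x_k+d_k$.
\EndFor
\end{algorithmic}
\end{algorithm}

The normal equations at $x$ are
\begin{equation}\label{eq:normal}
J(x)d=\alpha^{-1}A^*\big((y-|Ax|^2)\circ Ax\big),\qquad
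J(x)h:=\alpha^{-1}A^*\big(2\re(\overline{Ax}\circ Ah)\circ Ax\big).
\end{equation}
The Gauss-Newton matrix $J(x)$ is real-linear, symmetric and positive semidefinite, and $J(x)(ix)=0$.

\subsection{Conditioning}
\begin{theorem}\label{th:J}
Under the hypothesis of Theorem \ref{th:Y}, with probability at least $1-m^{-10}$,
\[
\Big|\min_{\|h\|=1,\ \langle h,iz\rangle=0}\langle h,J(z)h\rangle-\gamma\Big|\le C\sqrt\varepsilon,
\qquad \big|\,\|J(z)\|-4\,\big|\le C\sqrt\varepsilon .
\]
\end{theorem}

\begin{remark}
The derivative of $x\mapsto|Ax|^2$ at $z$ sends $h$ to a vector of squared length $2\alpha\langle h,J(z)h\rangle$. So when $\sqrt\varepsilon\ll\gamma$, its condition number modulo the global phase is close to $2/\sqrt\gamma$. This is a property of the data, which no algorithm can improve.
\end{remark}

\subsection{Convergence Property of Gauss-Newton Method}
\begin{theorem}\label{th:main}
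Suppose the frame is admissible. With probability at least $1-m^{-10}$, the iterates of Algorithm \ref{alg:gn} satisfy, for all $k\ge0$,
\[
\min_\phi\|A(e^{i\phi}x_k-z)\|_\infty\le2^{-2^k}\frac{\|z\|}{\sqrt n},
\qquad\text{and hence}\qquad \dist(x_k,z)\le2^{-2^k}\|z\| .
\]
\end{theorem}

The same tools exclude every other solution of \eqref{eq:data}.

\begin{theorem}\label{th:lift}
Suppose the frame is admissible. With probability at least $1-m^{-10}$, the matrix $zz^*$ is the only $X\succeq0$ with $a_j^*Xa_j=y_j$ for all $j$, and every $x\in\C^n$ satisfies
\[
\dist(x,z)^2\le\frac{C\ell}{\gamma\alpha}\sum_{j=1}^m\big|\,|a_j^*x|^2-y_j\big| .
\]
\end{theorem}

\begin{remark}
We have not optimized $C_0$. Since $\sigma\ge n/m$, condition (H) needs at least polylogarithmic redundancy and (E) needs redundancy $\exp(C_0\sqrt{\ell\log\ell})$. Our proof does not reach $m=O(n)$, and it makes no recovery claim when $\gamma$ is small compared with $\sigma$.
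\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Defocus masks]\label{ex:chirp}
Let $n=p$ be an odd prime and let $\mathcal L\subset\Z_p$ be any set of $L\ge2$ elements. Put
\[
a_{l,k}(t)=p^{-1/2}e^{2\pi i(lt^2+kt)/p},\qquad l\in\mathcal L,\quad k,t\in\Z_p .
\]
The data are $L$ Fourier intensities taken behind quadratic phase masks, a discrete model of images at $L$ values of defocus.

The diagonal blocks of $G$ are identities. By completing the square, each off-diagonal block of $G$ is a circulant chirp with entries of modulus $p^{-1/2}$. So each off-diagonal block of $G\circ G$ is $p^{-1/2}$ times a unitary matrix, and
\[
\sigma\le L^{-1}+p^{-1/2},\qquad \mu_2=L^{-1}.
\]
Translations and modulations lie in $\Gamma$ and act irreducibly. Hence (H) holds whenever $p$ is large and $L\ge(\log p)^{C_0+1}$.

Some signals must be excluded, because all $p$ standard basis vectors give the same data. A related obstruction for $2$-designs appears in \cite{GKK}.
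\end{example}

\begin{example}[Ptychography and small gaps]
A tight Gabor frame on a lattice is permuted transitively by its time-frequency shifts. So for any probe and lattice giving a tight frame, (H) is tested by two eigenvalue computations.

Every positive gap can be accommodated. Take a transitive frame with gap $0<\gamma_1\le1/2$, and form its tensor product with the frame of Example \ref{ex:chirp}. The product is homogeneous, since a matrix commuting with its symmetries has the form $X_1\otimes I$, with $X_1$ commuting with the symmetries of the first factor. Both $M$ and $G\circ G$ are tensor products, so $\gamma=\gamma_1$ and $\sigma\le L^{-1}+p^{-1/2}$. Thus (H) holds once $\min\{L,\sqrt p\}\ge2(\ell/\gamma_1)^{C_0}$.
\end{example}

\section{Appendix}

\subsection{Proofs of Theorems \ref{th:Y} and \ref{th:J}}
A flattening of a tensor is the matrix obtained by dividing its legs into row legs and column legs. We use the following known inequality.

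\begin{lemma}\label{lem:nck}
Let $\TT$ be a complex tensor with four legs of dimension at most $m$. Let $X_{ad}=\sum_{b,c}\TT_{abcd}\xi_b\xi'_c$, where $\xi,\xi'$ are independent standard complex Gaussian vectors. If the flattenings $1|234$, $12|34$, $13|24$ and $123|4$ have norm at most $t$, then $\|X\|_{L^r}\le Cr\ell t$ for $r\ge1$.
\end{lemma}

For $r=1$ this is the iterated noncommutative Khintchine inequality \cite{HP}, \cite[Sec.~2.3]{BLNH}, applied to real and imaginary parts. The other values of $r$ follow from the equivalence of moments of a Gaussian chaos \cite[Sec.~3.2]{PG}.

Fix $\tau\in[\sigma^{1/4},1]$. Let $Q$ be the spectral projector of $M$ for the interval $[\tau,1]$, and put
\[
W=\alpha^{-1/2}A^*D_gQ,\qquad Y'=\alpha^{-1}A^*D_{g\circ g}\overline A .
\]
Then $J(z)h=Yh+Y'\bar h$ and $W\one/\sqrt m=z/\sqrt n$. The range of $W$ models the modulations of the signal that vary slowly along the Markov chain $M$. Define
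\[
\Delta=\max\big\{\|Y-I-WW^*\|,\ \|Y'-2WW\zz\|,\ \|W^*W-MQ\|\big\}.
\]
Note that $\|W\|^2\le1+\Delta$ and $|s-1|\le\Delta$.

\begin{lemma}\label{lem:delta}
For $r\ge1$ we have $\|\Delta\|_{L^r}\le Cr\ell\tau$. In particular, $\Delta\le C\ell^2\tau$ with probability at least $1-m^{-20}$.
\end{lemma}

\begin{IEEEproof}
We use Schur's bound $\|X\circ X'\|\le\|X\|\max_iX'_{ii}$, valid for $X'\succeq0$. The matrix $G\circ G$ is positive semidefinite with unit diagonal, so
\[
(M^2)_{ii}=\alpha^{-2}\big((G\circ G)^2\big)_{ii}\le\sigma/\alpha .
\]
Since $Q\preceq M^2/\tau^2$ and $\sigma\le\tau^4$, it follows that
\begin{equation}\label{eq:Q}
\alpha\max_{i,k}|Q_{ik}|=\alpha\max_iQ_{ii}\le\tau^2 .
\end{equation}

We have $\E Y=I$, $\E Y'=\E WW\zz=0$ and $\E W^*W=MQ$. Also $\E WW^*=\alpha^{-1}A^*(G\circ Q)A$ has norm at most $\tau^2$, by Schur's bound and \eqref{eq:Q}. It remains to bound the fluctuations.

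Each matrix in question is $B(z,z)$ for a real-bilinear $B$. Let $z'$ be an independent copy of $z$, and put $w=(z+z')/\sqrt2$ and $w'=(z-z')/\sqrt2$. These are independent standard Gaussians, and $B(z,z)-B(z',z')=B(w,w')+B(w',w)$. By Jensen's inequality the centered matrix has $L^r$ norm at most $2\|B(w,w')\|_{L^r}$. So it suffices to bound the flattenings in Lemma \ref{lem:nck} by $C\tau$.

For a real symmetric matrix $S$ put
\[
\TT_S=\alpha^{-1}\sum_{i,k}S_{ik}\,a_i\otimes\bar a_i\otimes a_k\otimes\bar a_k .
\]
Let $H$ have columns $\alpha^{-1/2}a_i\otimes\bar a_i$, so that $H^*H=M$. Contracting a leg with a unit vector produces coefficients $u\in\C^m$ with $\|u\|^2=\alpha$. We record three bounds.
\begin{enumerate}
\item The flattening $12|34$ of $\TT_{I-Q}$ is $H(I-Q)H\zz$. Its norm is at most $\|H(I-Q)\|^2\le\tau$.
\item The flattenings $13|24$ and $14|23$ of $\TT_Q$ equal $\alpha^{-1}\diag\big((Q_{ik})_{i,k}\big)$ multiplied on each side by a matrix of norm $\alpha$. By \eqref{eq:Q} their norms are at most $\tau^2$. Contracting one leg of $\TT_Q$ leaves a tensor of Frobenius norm at most $\alpha^{-1/2}\|A\|\,\|D_uQ\|_F\|H\|\le\tau$. This bounds the flattenings that isolate one leg.
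\item The flattening $13|24$ of $\TT_I$ has norm $\sigma$. Contracting one leg of $\TT_I$ leaves a tensor of squared Frobenius norm at most $\alpha^{-2}\|G\circ G\circ\overline G\|\,\|u\|^2\le\sigma$.
\end{enumerate}
The tensor of $Y-WW^*$ is $\TT_I-\TT_Q$, and these bounds cover it.

Let $\TT'_S$ be $\TT_S$ with legs $3$ and $4$ exchanged, and let $\TT''_S$ be $\TT'_S$ with legs $2$ and $3$ exchanged. Then $\TT'_I=\TT''_I$, and $Y'-2WW\zz$ has tensor $\TT'_I-\TT'_Q-\TT''_Q$. For $12|34$, apply the first bound to $\TT'_{I-Q}$ and the second to $\TT''_Q$. For $13|24$, exchange the roles of $\TT'$ and $\TT''$. The other two flattenings isolate one leg.

The tensor of $W^*W$ is $\alpha^{-1}\sum_{i,k}G_{ik}\,q_i\otimes a_i\otimes\bar a_k\otimes q_k$, where $q_i$ is the $i$-th column of $Q$. Its flattening $12|34$ is $F^*F$ with $F=\alpha^{-1/2}\sum_ka_k(\bar a_k\otimes q_k)\zz$. Since $FF^*=\E WW^*$, we have $\|F\|\le\tau$. Contracting leg $1$ with a unit vector $\theta$ leaves a tensor of Frobenius norm at most $\|HQ\theta\|\,\|F\|\le\tau$, and leg $4$ is symmetric. For $13|24$, take $\Theta,\Theta'\in\C^{m\times n}$ of unit Frobenius norm. By Cauchy--Schwarz and $\sum_i|G_{ik}|^2=\alpha$,
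\[
\frac1{\alpha^2}\Big|\sum_{i,k}G_{ik}(q_i\zz\Theta\bar a_k)(q_k\zz\Theta'a_i)\Big|^2
\le\frac1{\alpha^2}\Big(\sum_{i,k}|G_{ik}|^2Q_{ii}\|\Theta\bar a_k\|^2\Big)\sum_i\|\Theta'a_i\|^2
\le\alpha\max_iQ_{ii}\le\tau^2 .
\]
This proves the moment bound. Markov's inequality with $r=20\ell$ gives the tail bound.
\end{IEEEproof}

For real symmetric $\Phi,\Psi$ commuting with $M$ and $Q$, define
\[
\WW[\Phi,\Psi]h=W\big(\Phi\re(W^*h)+i\Psi\im(W^*h)\big).
\]
Since $W\zz\bar h=\overline{W^*h}$, we have
\begin{equation}\label{eq:Japprox}
\|J(z)-I-\WW[3Q,-Q]\|\le2\Delta .
\end{equation}

\begin{IEEEproof}[\bf Proof of Theorems \ref{th:Y} and \ref{th:J}]
Take $\tau=\sigma^{1/4}$. By Lemma \ref{lem:delta} we may assume $2\Delta+\tau\le\varepsilon$. We have $\|W^*W-M\|\le\Delta+\tau$, and $WW^*$ and $W^*W$ share their $n$ largest eigenvalues. Weyl's inequality gives Theorem \ref{th:Y}.

Let $\mathbf W$ be the real $2n\times2m$ form of $W$, and put $\mathbf D=\diag(3I,-I)$ and $\mathbf S=(\mathbf W\zz\mathbf W)^{1/2}$. Then $\WW[3Q,-Q]=\mathbf W\mathbf D\mathbf W\zz$. The eigenvalues of $\mathbf S\mathbf D\mathbf S$ are those of $\mathbf W\mathbf D\mathbf W\zz$ together with $2m-2n$ zeros. The inequality $\|X^{1/2}-X'^{1/2}\|\le\|X-X'\|^{1/2}$ for positive semidefinite matrices gives
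\[
\|\mathbf S\mathbf D\mathbf S-\diag(3M,-M)\|\le C\sqrt\varepsilon .
\]
So the largest eigenvalue of $\mathbf W\mathbf D\mathbf W\zz$ is $3+O(\sqrt\varepsilon)$.

Let $\nu$ be its second smallest eigenvalue. If the second smallest eigenvalue of $\mathbf S\mathbf D\mathbf S$ is negative, it equals $\nu$, and $\nu=-\mu_2+O(\sqrt\varepsilon)$. Otherwise $\mu_2\le C\sqrt\varepsilon$ and $0\le\nu\le3\mu_2+C\sqrt\varepsilon$, so the same estimate holds. Theorem \ref{th:J} now follows from \eqref{eq:Japprox}, because $J(z)\succeq0$ and $J(z)(iz)=0$.
\end{IEEEproof}

\subsection{Polynomial expansions}
From now on the frame is admissible. Under (H) take $\tau=\sigma^{1/4}$. Under (E) take $\tau=\max\{\sigma^{1/4},2\mu_2\}$, so that $Q=\one\one\zz/m$. Since $\sigma\ge1/m$, a large $C_0$ forces $m$ to be large. We work on the event $\Delta\le C\ell^2\tau$.

Define the real-trilinear maps
\[
\NN(u,v,w)=\alpha^{-1}A^*(Au\circ\overline{Av}\circ Aw),\qquad \NN_0(u,v,w)=u\,(v^*w)/n .
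\]
Tightness gives $\|u\|\le\sqrt n\,\|Au\|_\infty$. Hence
\begin{equation}\label{eq:tri}
\|\NN(u,v,w)\|,\ \|\NN_0(u,v,w)\|\le\|u\|\,\|Av\|_\infty\|Aw\|_\infty ,
\end{equation}
and likewise with the Euclidean norm placed on $v$ or on $w$. We shall need the vector $b=Yz-2sz$ and three operators:
\[
K_1=sI,\qquad K_2=2sI-Y+zz^*/n,\qquad K_3=\widetilde J(z),
\]
where
\begin{equation}\label{eq:Jt}
\widetilde J(x)h=J(x)h+ix\,\im(x^*h)/n=\NN(x,x,h)+\NN(x,h,x)+\tfrac12\big(\NN_0(x,x,h)-\NN_0(x,h,x)\big).
\end{equation}

Polynomials below are polynomials in $\re z$ and $\im z$. A vector-valued map $p$ is \emph{equivariant} if $p(Uz)=Up(z)$ for $U\in\Gamma$. An operator-valued map $R$ is equivariant if $R(Uz)=UR(z)U^*$. The maps $b$ and $K_i$ are equivariant, and $\NN$ and $\NN_0$ preserve equivariance.

\begin{lemma}\label{lem:inv}
There are equivariant operator-valued polynomials $R_1,R_2,R_3$ of degree at most $2$ such that, for every $z$,
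\[
\|R_i\|\le C(1+\Delta)/\gamma,\qquad \|I-R_iK_i\|\le C\Delta(1+\Delta)/\gamma,\qquad K_2\succeq(\gamma-C\Delta)I .
\]
Under (E), $R_1=R_2=I$ and $R_3h=h-\frac34z\re(z^*h)/n$.
\end{lemma}

\begin{IEEEproof}
Put $Q_0=Q-\one\one\zz/m$. By \eqref{eq:Japprox} and the definition of $\Delta$, each $K_i$ is within $C\Delta$ of $I+\WW[\Phi,\Psi]$, where $(\Phi,\Psi)$ is $(0,0)$, $(-Q_0,-Q_0)$ and $(3Q,-Q_0)$ for $i=1,2,3$. Put
\[
\Phi'=-\Phi(I+M\Phi)^{-1},\qquad \Psi'=-\Psi(I+M\Psi)^{-1},\qquad R_i=I+\WW[\Phi',\Psi'] .
\]
Both $\Phi'$ and $\Psi'$ have norm at most $3/\gamma$. Replacing $W^*W$ by $MQ$ shows that $\WW[\Phi',\Psi']\WW[\Phi,\Psi]$ is within $C\Delta(1+\Delta)/\gamma$ of $\WW[\Phi'M\Phi,\Psi'M\Psi]$. Since $\Phi+\Phi'+\Phi'M\Phi=0$, and likewise for $\Psi$, the first two bounds follow. The third follows from $\|WQ_0W^*\|\le\mu_2+\Delta$.

For $U\in\Gamma$, the associated permutation matrix $\Pi$ commutes with $M$, and $W(Uz)=UW(z)\Pi\zz$. This gives equivariance. Under (E) we have $Q_0=0$, which gives the last claim.
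\end{IEEEproof}

We use two standard Gaussian inequalities, valid for $r\ge2$. A Hilbert-space-valued polynomial $p$ of degree at most $k$ satisfies \cite[Ch.~5]{Ja}
\begin{equation}\label{eq:hyper}
\|p\|_{L^r}\le(r-1)^{k/2}\|p\|_{L^2}.
\end{equation}
A scalar polynomial $f$ of mean zero satisfies \cite[Ch.~2]{Pi}
\begin{equation}\label{eq:poinc}
\|f\|_{L^r}\le C\sqrt r\,\|\nabla f\|_{L^r}.
\end{equation}

Put $\kappa=\lceil2\ell\rceil$, so that $2^{-\kappa}\le1/m$. For $1\le k\le3\kappa$ we define a space $\mathcal P_k$ of polynomial maps $\C^n\to\C^n$ of degree at most $k$, with a norm $[\,\cdot\,]_k$.
\begin{itemize}
\item Under (H), $\mathcal P_k$ consists of the equivariant maps, and $[p]_k=(\rho/k)^k\,n^{-1/2}\|p\|_{L^2}$ with $\rho=100\ell^2$.
\item Under (E), $\mathcal P_k$ consists of the odd maps, and $[p]_k=2^k\|\nabla p\|_{L^{q/k}}$ with $q=90\kappa\ell$. The derivative $\nabla p$ is measured in operator norm.
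\end{itemize}
The factor $k^{-k}$ in the first norm is what prevents a loss exponential in the degree at each multiplication.

\begin{lemma}\label{lem:poly}
\begin{itemize}
\item[(i)] If $p\in\mathcal P_k$, then $\|Ap(z)\|_\infty\lesssim2^{-k}[p]_k$ with probability at least $1-m^{-20}$.
\item[(ii)] If $p_i\in\mathcal P_{k_i}$ and $k=k_1+k_2+k_3\le3\kappa$, then $[\NN(p_1,p_2,p_3)]_k\lesssim\prod_i[p_i]_{k_i}$. The same holds for $\NN_0$.
\item[(iii)] $[z]_1\lesssim1$ and $[b]_3\lesssim\tau$.
\item[(iv)] Assume (H). If $R$ is an equivariant operator-valued polynomial of degree at most $4$ and $p\in\mathcal P_k$ with $k\le\kappa$, then $[Rp]_{k+4}\lesssim\|R\|_{L^\kappa}[p]_k$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Assume (H). For equivariant $p$ the matrix $\E pp^*$ commutes with $\Gamma$. By homogeneity,
\begin{equation}\label{eq:flat}
\|a_j^*p\|_{L^2}=n^{-1/2}\|p\|_{L^2}\qquad\text{for every }j .
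\end{equation}
Apply \eqref{eq:hyper} with $r=30\ell$, Markov's inequality and a union bound over $j$. Since $k\sqrt{30\ell}\le\rho/2$, this proves (i).

For (ii), use H\"older's inequality with exponents $2k/k_i$. As $2t-1\le t^2$, the constant in \eqref{eq:hyper} for the $i$-th factor is at most $(k/k_i)^{k_i}$. By \eqref{eq:flat},
\[
n^{-1/2}\|\NN(p_1,p_2,p_3)\|_{L^2}\le\max_j\Big\|\prod_i|a_j^*p_i|\Big\|_{L^2}
\le\prod_i\Big(\frac k{k_i}\Big)^{k_i}n^{-1/2}\|p_i\|_{L^2}.
\]
Multiplying by $(\rho/k)^k$ gives (ii). For $\NN_0$, use $n^{-1/2}\|p_i\|$ in place of $|a_j^*p_i|$. The same argument, with exponent $(k+4)/2$ for $R$ and $2(k+4)/k$ for $p$, gives (iv) with the factor $\rho^4$.

For (iii), the identities $z=\sqrt{n/m}\,W\one$ and $MQ\one=\one$ give $\|WW^*z-z\|\le\sqrt n\,\|W\|\Delta$. Hence $\|b\|\le C\sqrt n\,\Delta(1+\Delta)$, and Lemma \ref{lem:delta} applies. Also $[z]_1=\rho$.

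Now assume (E). Odd maps have mean zero, and $q/k\ge30\ell$. Applying \eqref{eq:poinc} to each $a_j^*p$ gives
\[
\big\|\,\|Ap\|_\infty\big\|_{L^{q/k}}\le Cm^{k/q}\sqrt q\;2^{-k}[p]_k\lesssim2^{-k}[p]_k .
\]
Markov's inequality gives (i). The product rule, \eqref{eq:tri} and H\"older's inequality with exponents $q/k_i$ give (ii). Finally $[z]_1=2$, and
\[
(\nabla b)h=2\big(Y-sI-zz^*/n\big)h+\big(Y'-2zz\zz/n\big)\bar h .
\]
Here $WW^*=zz^*/n$ and $WW\zz=zz\zz/n$. So $\|\nabla b\|\le5\Delta$, and (iii) follows from Lemma \ref{lem:delta}.
\end{IEEEproof}

\begin{definition}
A random vector $f\in\C^n$ \emph{has size} $\eta$ if there are fixed maps $p_k\in\mathcal P_k$ with $\sum_{k=1}^\kappa[p_k]_k\le\eta$ such that, on the event under consideration, the \emph{remainder} $f-\sum_{k=1}^\kappa p_k(z)$ has Euclidean norm at most $\eta$.
\end{definition}

Sizes add under sums, and a vector of norm at most $\eta$ has size $\eta$. Each time we apply Lemma \ref{lem:poly}(i) we discard its exceptional event. This happens at most $\ell^C$ times in all the arguments below, so the total probability discarded is less than $m^{-10}$.

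\begin{lemma}\label{lem:size}
There is a number $\Lambda\ge\ell/\gamma$ with the following properties.
\begin{itemize}
\item[(a)] The vector $z$ has size $\Lambda$, and $b$ has size $\Lambda\tau$. If $f$ has size $\eta$, then $n^{-1/2}\|f\|\le\|Af\|_\infty\le\Lambda\eta$.
\item[(b)] If $f_i$ has size $\eta_i$, then $\NN(f_1,f_2,f_3)$ and $\NN_0(f_1,f_2,f_3)$ have size $\Lambda\eta_1\eta_2\eta_3$.
\item[(c)] $\|K_i^{-1}\|\le\Lambda$. If $f$ has size $\eta$, then $K_i^{-1}f$ has size $\Lambda\eta$.
\item[(d)] For any prescribed absolute constant $C_1$, we have $\tau\le\Lambda^{-C_1}$ once $C_0$ is large enough.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Lemma \ref{lem:poly} gives (a) with $\ell^C$ in place of $\Lambda$.

For (b), expand by trilinearity. By \eqref{eq:tri}, the terms containing a remainder have total norm $\lesssim\eta_1\eta_2\eta_3$. The polynomial terms are controlled by Lemma \ref{lem:poly}(ii). Those of index $k>\kappa$ are moved into the remainder. This is allowed because Lemma \ref{lem:poly}(i) gives $\|p(z)\|\lesssim\sqrt n\,2^{-\kappa}[p]_k\le[p]_k$ for them. So (b) also holds with $\ell^C$ in place of $\Lambda$.

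For (c), put $E=I-R_iK_i$. By Lemma \ref{lem:inv}, $\|R_i\|\le C/\gamma$ and $\|E\|\lesssim\tau/\gamma$, so $\|E\|\le\sqrt\tau\le1/2$. Thus $K_i^{-1}=\sum_{t\ge0}E^tR_i$ and $\|K_i^{-1}\|\le C/\gamma$.

Assume (H). Lemmas \ref{lem:delta} and \ref{lem:inv} give $\|R_i\|_{L^\kappa}\lesssim1/\gamma$ and $\|E\|_{L^\kappa}\lesssim\tau/\gamma$. Apply Lemma \ref{lem:poly}(iv), and treat indices above $\kappa$ as before. Then $R_i$ multiplies sizes by at most $\ell^C/\gamma$, and $E$ multiplies them by at most $\ell^C\tau/\gamma\le1/2$. This controls the terms with $t<\kappa$. The other terms have total norm at most $2^{1-\kappa}\|R_if\|\lesssim\eta/\gamma$ and go into the remainder. We may take $\Lambda=\ell^C/\gamma$, and (d) follows from (H).

Assume (E). The operators $R_i$ and $E$ are built from the identity and a bounded number of the maps $\NN,\NN_0$ with two arguments equal to $z$. So they multiply sizes by at most $\ell^C$. Put $t_0=\lceil\ell/\log(1/\tau)\rceil$. Then $\|E\|^{t_0}\le m^{-1/2}$, so the terms with $t\ge t_0$ have total norm $\lesssim\eta$. We may take $\Lambda=\ell^{Ct_0}$. By (E), $\log(1/\tau)\ge\frac15C_0\sqrt{\ell\log\ell}$. Hence $\log\Lambda\le C\sqrt{\ell\log\ell}$, which gives (d).
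\end{IEEEproof}

By (d), any quantity $\Lambda^C\sqrt\tau$ below may be assumed smaller than a given absolute constant. In particular $K_2\succeq\frac\gamma2I$.

\begin{lemma}\label{lem:norm}
Let $f$ have size $\eta\le\sqrt\tau$. Put $x=z+f$ and $\omega=\overline{z^*x}/|z^*x|$. Then $\omega x-z$ and $\omega\frac{\|z\|}{\|x\|}x-z$ have size $\Lambda^C\eta$.
\end{lemma}

\begin{IEEEproof}
Put $c=z^*f/\|z\|^2$ and $c'=\|f\|^2/\|z\|^2$. For any vector $w$,
\[
cw=K_1^{-1}\NN_0(w,z,f),\qquad \bar cw=K_1^{-1}\NN_0(w,f,z),\qquad c'w=K_1^{-1}\NN_0(w,f,f).
\]
So there is $\theta=\Lambda^C\eta\le1/8$ such that $|c|,|c'|\le\theta$ and multiplication by $c$, $\bar c$ or $c'$ multiplies sizes by at most $\theta$. Now
\[
\omega=(1+\bar c)^{1/2}(1+c)^{-1/2},\qquad \|z\|/\|x\|=(1+c+\bar c+c')^{-1/2}.
\]
These functions and their product are power series in $c,\bar c,c'$ with constant term $1$, absolutely convergent on the polydisc of radius $1/4$. Multiply such a series by $x$. The constant term gives $z+f$. The terms of degree $1$ to $\kappa$ have total size $C\theta\Lambda$. The rest has norm at most $C\theta2^{-\kappa}\|x\|\le C\theta$.
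\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:init}}
Consider the map $v\mapsto K_2^{-1}\big(b-\NN_0(v,z,v)\big)$ and put $\eta=2\Lambda^2\tau$. If $v$ has size $\eta$, its image has size $\Lambda^2\tau+\Lambda^3\eta^2\le\eta$. So the $\kappa$-th iterate starting from $0$ has size $\eta$. The map also sends the Euclidean ball of radius $\Lambda\eta\sqrt n$ into itself, with Lipschitz constant at most $C\Lambda^2\eta\le1/2$. Its fixed point $v$ is therefore within $2^{-\kappa}\Lambda\eta\sqrt n\le\Lambda\eta$ of that iterate, and has size $\Lambda^C\tau$.

For $x=z+v$, the fixed point equation reads
\[
Yx=(2s+z^*v/n)\,x .
\]
On the complex orthogonal complement of $z$, the quadratic forms of $2sI-Y$ and $K_2$ agree. Hence $\lambda_2(Y)\le2s-\gamma/2$. Since $|z^*v|/n\le\Lambda^C\tau<\gamma/2$, the leading eigenvalue is simple and $x$ is a leading eigenvector.

Choose the phase of $x_0$ so that $z^*x_0>0$. By Lemma \ref{lem:norm},
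\begin{equation}\label{eq:e0}
x_0-z\ \text{ has size }\ \Lambda^C\tau .
\end{equation}
The theorem follows from Lemma \ref{lem:size}(a) and (d), since $s\ge1/4$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:main}}
A Gauss-Newton step commutes with multiplication by a unimodular number. So we may rotate each iterate to make $z^*x_k>0$. Put $e_k=x_k-z$.

Suppose $x=z+e$, where $z^*e$ is real and $e$ has size $\eta\le\sqrt\tau$. Put $P=\widetilde J(x)-K_3$. By \eqref{eq:Jt}, $P$ is a sum of trilinear terms, each containing $e$. By \eqref{eq:tri} and Lemma \ref{lem:size}, the operator $K_3^{-1}P$ has norm at most $\Lambda^C\eta\le1/2$ and multiplies sizes by at most $1/2$.

In particular $\widetilde J(x)$ is invertible. It is a real rank-one perturbation of $J(x)$, so the kernel of $J(x)$ is exactly $\R\,ix$. The shortest step $d$ therefore satisfies $\langle ix,d\rangle=0$. Also $\langle ix,e\rangle=\im(z^*e)=0$. Substituting
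\[
y-|Ax|^2=-2\re(\overline{Ax}\circ Ae)+|Ae|^2
\]
into \eqref{eq:normal} shows that the new error $f=e+d$ solves $\widetilde J(x)f=\NN(e,e,x)$. Hence
\[
f=\sum_{t\ge0}(-K_3^{-1}P)^tK_3^{-1}\NN(e,e,x).
\]
The terms with $t<\kappa$ have total size $\Lambda^C\eta^2$, and the others have total norm at most $\Lambda^C\eta^2$. By Lemma \ref{lem:norm}, the error after rotation also has size $\Lambda^C\eta^2$.

Together with \eqref{eq:e0}, this gives $\Lambda_1=\Lambda^C\ge\Lambda$ such that $e_k$ has size $\eta_k$, where $\eta_0=\Lambda_1\tau$ and $\eta_{k+1}=\Lambda_1\eta_k^2$. By Lemma \ref{lem:size}(d) we may assume $\Lambda_1^2\le\tau^{-1/2}$. Then
\[
\|Ae_k\|_\infty\le\Lambda_1\eta_k\le\tau^{2^{k-1}} .
\]

We use this only up to the first $k_1$ with $\tau^{2^{k_1-1}}\le m^{-2}$. As $k_1\le C\log\ell$, the number of discarded events stays at most $\ell^C$. We have $\tau\ge m^{-1/4}$, so $\Lambda_1\sqrt n\le m$ and
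\[
\Lambda_1\|e_{k_1}\|\le m\,\tau^{2^{k_1-1}}\le\tau^{2^{k_1-2}} .
\]
Now regard $e_{k_1}$ as a pure remainder, with no polynomial part, and restart the recursion. All later errors are again pure remainders. Their estimates use only \eqref{eq:tri} and the bounds on $\|Az\|_\infty$ and $\|K_i^{-1}\|$, so no further event is discarded. Thus $\|Ae_k\|_\infty\le\tau^{2^{k-2}}$ for all $k\ge0$.

Since $\tau\le2^{-8}$ and $\|z\|\ge\sqrt n/2$, the first assertion follows. The second follows from $\|e_k\|\le\sqrt n\,\|Ae_k\|_\infty$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:lift}}
We correct an approximate dual certificate by least squares, in the spirit of \cite{CR}. Put $h=K_3^{-1}b$, which has size $\Lambda^2\tau$. The operator $K_3$ is symmetric and has $iz$ as an eigenvector, and $z^*b$ is real. Hence $\langle iz,h\rangle=0$ and $J(z)h=b$. Define
\[
\beta_j=2s-y_j+2\re(\bar g_j\,a_j^*h),\qquad Z=\alpha^{-1}\sum_j\beta_ja_ja_j^* .
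\]
Then $Zz=-b+J(z)h=0$, and
\[
\|Z-(2sI-Y)\|\le2\|g\|_\infty\|Ah\|_\infty\le\Lambda^C\tau\le\gamma/4 .
\]
Let $P_\perp=I-zz^*/\|z\|^2$. Since $K_2\succeq\frac\gamma2I$, we obtain $Z\succeq\frac\gamma4P_\perp$. We may also assume $\max_jy_j\le30\ell$, because each $y_j$ is a standard exponential variable. Then $|\beta_j|\le C\ell$.

For $X\succeq0$ put $\delta=\alpha^{-1}\sum_j|a_j^*Xa_j-y_j|$. Then
\[
\tfrac\gamma4\tr(P_\perp X)\le\tr\big(Z(X-zz^*)\big)\le C\ell\delta,\qquad \big|\tr X-\|z\|^2\big|\le\delta .
\]
If $\delta=0$, these force $X=zz^*$. If $X=xx^*$, put $t=|z^*x|/\|z\|$. Then
\[
\dist(x,z)^2=(t-\|z\|)^2+\|P_\perp x\|^2\le\big|t^2-\|z\|^2\big|+\|P_\perp x\|^2\le\delta+2\|P_\perp x\|^2\le C\ell\delta/\gamma ,
\]
which completes the proof. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CSV} E. J. Cand\`es, T. Strohmer and V. Voroninski, ``PhaseLift: Exact and stable signal recovery from magnitude measurements via convex programming,'' \emph{Comm. Pure Appl. Math.}, vol. 66, 2013.
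\bibitem{DH} L. Demanet and P. Hand, ``Stable optimizationless recovery from phaseless linear measurements,'' \emph{J. Fourier Anal. Appl.}, vol. 20, 2014.
\bibitem{HL} G. Huang and S. Li, ``PhaseLift for coded diffraction patterns: Optimal sampling rate,'' arXiv:2608.02450.
\bibitem{NJS} P. Netrapalli, P. Jain and S. Sanghavi, ``Phase retrieval using alternating minimization,'' \emph{IEEE Trans. Signal Process.}, vol. 63, 2015.
\bibitem{WF} E. J. Cand\`es, X. Li and M. Soltanolkotabi, ``Phase retrieval via Wirtinger flow: Theory and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{GX} B. Gao and Z. Xu, ``Phaseless recovery using Gauss-Newton method,'' arXiv:1606.08135.
\bibitem{Hu} M. Huang, ``Asymptotic quadratic convergence of the Gauss-Newton method for complex phase retrieval,'' arXiv:2406.09903.
\bibitem{MWCC} C. Ma, K. Wang, Y. Chi and Y. Chen, ``Implicit regularization in nonconvex statistical estimation,'' \emph{Found. Comput. Math.}, vol. 20, 2020.
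\bibitem{HW} M. Huang and T. Wang, ``The Gauss--Newton method for phase retrieval from coded diffraction patterns,'' arXiv:2610.18021.
\bibitem{Ke} M. Kech, ``Explicit frames for deterministic phase retrieval via PhaseLift,'' arXiv:1508.00522.
\bibitem{YY} B. Yonel and B. Yazici, ``A deterministic theory for exact non-convex phase retrieval,'' arXiv:2001.02855.
\bibitem{GR} P. Grohs and M. Rathmair, ``Stable Gabor phase retrieval and spectral clustering,'' arXiv:1706.04374.
\bibitem{CDDL} C. Cheng, I. Daubechies, N. Dym and J. Lu, ``Stable phase retrieval from locally stable and conditionally connected measurements,'' arXiv:2006.11709.
\bibitem{FG} H. F\"uhr and M. Getter, ``Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces,'' arXiv:2512.24169.
\bibitem{Tr} J. A. Tropp, ``On the conditioning of random subdictionaries,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 25, 2008.
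\bibitem{CP} E. J. Cand\`es and Y. Plan, ``Near-ideal model selection by $\ell_1$ minimization,'' \emph{Ann. Statist.}, vol. 37, 2009.
\bibitem{GLGS} R. Ghods, A. S. Lan, T. Goldstein and C. Studer, ``Linear spectral estimators and an application to phase retrieval,'' arXiv:1806.03547.
\bibitem{DB} R. Dudeja and M. Bakhshizadeh, ``Universality of linearized message passing for phase retrieval with structured sensing matrices,'' arXiv:2008.10503.
\bibitem{GKK} D. Gross, F. Krahmer and R. Kueng, ``A partial derandomization of PhaseLift using spherical designs,'' arXiv:1310.2267.
\bibitem{HP} U. Haagerup and G. Pisier, ``Bounded linear operators between $C^*$-algebras,'' \emph{Duke Math. J.}, vol. 71, 1993.
\bibitem{BLNH} A. S. Bandeira, K. Lucca, P. Nizi\'c-Nikolac and R. van Handel, ``Matrix chaos inequalities and chaos of combinatorial type,'' arXiv:2412.18468.
\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
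\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Pi} G. Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{CR} E. J. Cand\`es and B. Recht, ``Exact matrix completion via convex optimization,'' \emph{Found. Comput. Math.}, vol. 9, 2009.
\end{thebibliography}
\end{document}
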